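\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\oP}{\overline{P}}
\newcommand{\aaa}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\ee}{{\bm e}}
\newcommand{\pp}{{\bm p}}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\ww}{{\bm w}}
\newcommand{\xx}{{\bm x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Strict log-concavity, one variable at a time]{Strict log-concavity of
generating polynomials of matroids, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Murai, Nagaoka and Yazawa proved that the Hessian matrices of the basis
generating polynomial of a simple matroid, and of the reduced independent set
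generating polynomial of a simple non-uniform matroid, have signature
$(+,-,\dots,-)$ on the positive orthant. We give a short proof of their theorem
which uses only Euler's identity and elementary linear algebra. The known
log-concavity of these polynomials is not assumed. Both it and its strictness
come from one lemma, which describes how the Hessian matrix changes when a
single coordinate is increased.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\dots,n\}$, with bases $\calB(M)$
and independent sets $\calI(M)$. Its \textit{basis generating polynomial} and
its \textit{independent set generating polynomial} are
\[
f_M=\sum_{B\in\calB(M)}\ \prod_{i\in B}x_i
\qquad\text{and}\qquad
P_M=\sum_{I\in\calI(M)}x_0^{\,n-|I|}\prod_{i\in I}x_i .
\]
With $\partial_i=\partial/\partial x_i$, the \textit{reduced independent set
generating polynomial} is $\oP_M=\partial_0^{\,n-r}P_M$. We denote by
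$H_f(\aaa)$ the Hessian matrix of a polynomial $f$ at a point $\aaa$.

By the work of Anari--Oveis Gharan--Vinzant \cite{AOV},
Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV} and Br\"and\'en--Huh
\cite{BH1,BH2}, all three polynomials are log-concave on the positive orthant.
Two well-known inequalities express this combinatorially. Let $b$, $b_i$ and
$b_{ij}$ count all bases, the bases containing $i$, and the bases containing
both $i$ and $j$. Let $\widetilde I_k$ be the proportion of $k$-subsets of $[n]$
that are independent. Then
\begin{itemize}
\item[($*$)] $b\,b_{ij}\le 2(1-\frac1r)\,b_i\,b_j$ for $i\neq j$;
\item[($**$)] $\widetilde I_{k-1}\,\widetilde I_{k+1}\le \widetilde I_k^{\,2}$
for $1\le k<r$.
\end{itemize}
The first is due to Huh--Schr\"oter--Wang \cite{HSW}, and the second is the
strong Mason conjecture, settled in \cite{ALOV,BH1}.

The aim of this paper is to give a short, self-contained proof of the following
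theorem of Murai--Nagaoka--Yazawa \cite[Theorem 1.1]{MNY}. For graphic matroids,
part (i) goes back to \cite{NY}.

\begin{theorem}\label{thm:main}
Suppose that $M$ is a simple matroid on $[n]$ whose rank $r$ is at least $2$.
\begin{itemize}
\item[(i)] For every $\aaa\in\R^n_{>0}$, the signature of $H_{f_M}(\aaa)$ is
$(+,-,\dots,-)$. In particular, $\log f_M$ is strictly concave on $\R^n_{>0}$.
\item[(ii)] If $M$ is not uniform, then for every
$\aaa\in\R_{\ge0}\times\R^n_{>0}$, the signature of $H_{\oP_M}(\aaa)$ is
$(+,-,\dots,-)$.
\end{itemize}
\end{theorem}

We also recover the nontrivial direction of the equality conditions in
\cite[Corollary 1.2]{MNY}.

\begin{corollary}\label{cor:main}
Let $M$ be any matroid on $[n]$ of rank $r\ge2$.
\begin{itemize}
\item[(i)] If $i\ne j$ are non-loops and $M$ has at least three parallel
classes, then $(*)$ is strict.
\item[(ii)] If $1\le k<r$ and some $(k+1)$-set is dependent, then $(**)$ is
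strict.
\end{itemize}
\end{corollary}

The proof in \cite{MNY} quotes the Lorentzian property of $f_M$ and $P_M$,
proves by an induction over flats that the partial derivatives are linearly
independent, and establishes the Hodge--Riemann relation in degree one for an
associated Poincar\'e duality algebra. The face $a_0=0$ needs a further
argument there. Later, Yan \cite{Ya} treated $f_M$ on the facets of the
orthant, and Chan--Pak \cite{CP1,CP2} reproved $(**)$ and its equality
conditions with their combinatorial atlas, which rests on the Perron--Frobenius
theorem and the Bochner method of Shenfeld--van Handel \cite{SvH}.

Our proof needs none of these tools. It starts from the fact that $\oP_M$ is
affine in $x_i$ for $i\ge1$, so that for a non-loop $i$
\[
H_{\oP_M}(\bb+t\ee_i)=H_{\oP_M}(\bb)+t\,H_{\oP_{M/i}}(\bb),
\]
where $\ee_i$ is the $i$th unit vector. The two matrices on the right turn out
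to be negative semidefinite on the same hyperplane. Switching on the
coordinates one at a time therefore proves log-concavity. The equality case
shows that the kernel for $M$ lies in the kernel for $M/i$, which gives
strictness. The face $a_0=0$ is covered by the same induction, and $f_M$ is
obtained by restricting to it.

Several ingredients come from earlier work. The device of adding two forms that
are negative semidefinite on a common hyperplane is from
\cite[Lemma 3.3]{ALOV}. There it is applied to the summands of
$\sum_ia_i\partial_if$, within an induction over all directional derivatives.
Lemma \ref{lem:quadratic}(i) is \cite[Lemma 4.2]{ALOV}, and Lemma
\ref{lem:linear} is standard. Passing a kernel vector to partial derivatives is
the usual step from the local Hodge--Riemann relations to the Lefschetz
property; see \cite[Proposition 7.15]{AHK} and \cite[\S3.3]{MNY}. Our sum over
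parallel classes is a one-step version of the sum over flats in
\cite[\S2]{MNY}, and the resulting description of the kernel for $f_M$ is known
(\cite[\S4]{MNY}, see also \cite{Er}). What we add is the use of the displayed
identity, through Lemma \ref{lem:step}, and the two short inductions that it
allows.

Section 2 collects basic facts on $\oP_M$ and treats one quadratic form.
Section 3 contains two lemmas on Hessian matrices. Theorem \ref{thm:main} and
Corollary \ref{cor:main} are proved in Section 4.

\section{Matroids and their generating polynomials}

Our matroid terminology is that of \cite{Ox}. Since we will contract elements,
we fix $n$ and allow $M$ to be a matroid, not necessarily simple, on any subset
of $[n]$. If $M$ has $m$ elements and rank $r$, we put
\[
\oP_M=\sum_{I\in\calI(M)}\frac{(m-|I|)!}{(r-|I|)!}\;x_0^{\,r-|I|}\prod_{i\in I}x_i
\ \in\ \R[x_0,x_1,\dots,x_n],
\]
which is the polynomial of the introduction when $m=n$. We abbreviate
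$H_{\oP_M}$ to $H_M$. The following facts can be read off from the formula.
\begin{itemize}
\item[(a)] Setting $x_0=0$ in $\oP_M$ gives $(m-r)!\,f_M$.
\item[(b)] For $i\in[n]$, the variable $x_i$ occurs in $\oP_M$ only if $i$ is a
non-loop of $M$. In that case $\oP_M$ has degree one in $x_i$, and
$\partial_i\oP_M=\oP_{M/i}$.
\item[(c)] If $\aaa\in\R^{n+1}_{\ge0}$, and either $a_0>0$ or
$a_1,\dots,a_n>0$, then $\oP_M(\aaa)>0$.
\end{itemize}

Let $N$ be the set of non-loops of $M$, and let $N=E_1\sqcup\dots\sqcup E_s$ be
its partition into parallel classes. Then $r\le s\le m$. For $i\in E_k$, the
set of non-loops of $M/i$ is $N\setminus E_k$. For $\vv\in\R^{n+1}$ and
$X\subset[n]$, we write $\vv(X)=\sum_{i\in X}v_i$.

The next lemma is the base case of both inductions.

\begin{lemma}\label{lem:quadratic}
Let $r\ge2$, and let $Q_M$ be the (constant) Hessian matrix of the quadratic
form $q=\partial_0^{\,r-2}\oP_M/(m-2)!$.
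\begin{itemize}
\item[(i)] $Q_M$ has at most one positive eigenvalue.
\item[(ii)] If $Q_M\vv=0$, then $\vv(E_k)=-v_0$ for all $k$, and $(m-s)v_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y_k=\sum_{i\in E_k}x_i$ and $y=y_1+\dots+y_s$. Then
\begin{align*}
2q&=m(m-1)x_0^2+2(m-1)x_0y+2\sum_{k<l}y_ky_l\\
&=(mx_0+y)^2-\sum_{k=1}^s(x_0+y_k)^2-(m-s)x_0^2 .
\end{align*}
Hence $q\le0$ on the hyperplane $mx_0+y=0$, which proves (i). Next,
\[
\partial_0q=(m-1)(mx_0+y),\qquad
\partial_iq=(mx_0+y)-(x_0+y_k)\quad(i\in E_k).
\]
If $Q_M\vv=0$, these vanish at $\vv$. So do $mx_0+y$, every $x_0+y_k$, and
therefore $(m-s)x_0=(mx_0+y)-\sum_k(x_0+y_k)$.
\end{proof}

\section{Hessian matrices with at most one positive eigenvalue}

For a real symmetric matrix $A$, write $A[\vv,\ww]={}^t\vv A\ww$. Recall that
the following are equivalent: $A$ has at most one positive eigenvalue; $A$ is
negative semidefinite on some hyperplane; $A$ is not positive definite on any
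plane.

\begin{lemma}\label{lem:linear}
Let $A$ have at most one positive eigenvalue. If $A[\pp,\pp]>0$,
$A[\pp,\ww]=0$ and $A[\ww,\ww]\ge0$, then $A\ww=0$.
\end{lemma}

\begin{proof}
The form $A$ is negative semidefinite on $U=\{\uu\mid A[\pp,\uu]=0\}$, since a
vector $\uu\in U$ with $A[\uu,\uu]>0$ would span a positive definite plane with
$\pp$. So $A[\ww,\ww]=0$, and the Cauchy--Schwarz inequality on $U$ gives
$A[\uu,\ww]=0$ for all $\uu\in U$. As $U$ and $\pp$ span the whole space,
$A\ww=0$.
\end{proof}

The following lemma is the key step of the paper.

\begin{lemma}\label{lem:step}
Let $f$ be a homogeneous real polynomial of degree $r\ge3$ which has degree one
in $x_i$, and let $g=\partial_if$. Let $\bb$ be a point such that $g(\bb)>0$
and each of $A=H_f(\bb)$ and $B=H_g(\bb)$ has at most one positive eigenvalue.
Then, for every $t>0$,
\begin{itemize}
\item[(i)] $H_f(\bb+t\ee_i)$ has at most one positive eigenvalue;
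\item[(ii)] $H_f(\bb+t\ee_i)\vv=0$ implies $B\vv=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $f(\xx+t\ee_i)=f(\xx)+t\,g(\xx)$ twice gives
$H_f(\bb+t\ee_i)=A+tB$. Put $\uu=\nabla g(\bb)$. Since $g=\partial_if$ does not
involve $x_i$,
\[
A\ee_i=\uu,\qquad A[\ee_i,\ee_i]=0,\qquad B\ee_i=0,
\]
and by Euler's identity,
\[
B\bb=(r-2)\uu,\qquad B[\bb,\bb]=(r-1)(r-2)\,g(\bb)>0 .
\]
In particular $\uu\neq0$, so $W=\{\vv\mid\uu\cdot\vv=0\}$ is a hyperplane.

Let $\vv\in W$, so that $A[\vv,\ee_i]=B[\bb,\vv]=0$. If $A[\vv,\vv]>0$, then
Lemma \ref{lem:linear} with $(\pp,\ww)=(\vv,\ee_i)$ gives $A\ee_i=0$, which is
false. If $B[\vv,\vv]\ge0$, then the same lemma with $(\pp,\ww)=(\bb,\vv)$
gives $B\vv=0$. Therefore
\begin{equation}\label{eq:W}
A[\vv,\vv]\le0\quad\text{and}\quad B[\vv,\vv]\le0,\quad
\text{with $B[\vv,\vv]=0$ only if $B\vv=0$.}
\end{equation}
Thus $A+tB$ is negative semidefinite on $W$, which proves (i).

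Now suppose $(A+tB)\vv=0$. The $i$th coordinate of this equation is
$\uu\cdot\vv=0$, so $\vv\in W$. Since $A[\vv,\vv]+tB[\vv,\vv]=0$, it follows
from \eqref{eq:W} that $B\vv=0$.
\end{proof}

\section{Proof of main results}

Part (i) of Lemma \ref{lem:step} gives a new proof of log-concavity.

\begin{theorem}[\cite{ALOV,BH1}]\label{thm:weak}
If $M$ has rank $r\ge2$ and $\aaa\in\R^{n+1}_{\ge0}$, then $H_M(\aaa)$ has at
most one positive eigenvalue.
\end{theorem}

\begin{proof}
By continuity of eigenvalues we may assume $a_0>0$. We use induction on the
number of $i\in[n]$ with $a_i>0$, for all $M$ at once. If this number is zero,
or if $r=2$, then $H_M(\aaa)$ is a positive multiple of $Q_M$, and Lemma
\ref{lem:quadratic}(i) applies.

Otherwise choose $i\in[n]$ with $a_i>0$ and put $\bb=\aaa-a_i\ee_i$. If $x_i$
does not occur in $\oP_M$, then $H_M(\aaa)=H_M(\bb)$ and we are done by
induction. If it does, then $\partial_i\oP_M=\oP_{M/i}$ is positive at $\bb$ by
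(b) and (c). The induction hypothesis applies to both $H_M(\bb)$ and
$H_{M/i}(\bb)$, and Lemma \ref{lem:step}(i) with $t=a_i$ completes the proof.
\end{proof}

Part (ii) of the same lemma controls the kernel.

\begin{theorem}\label{thm:kernel}
Let $M$ have rank $r\ge2$, let $\aaa\in\R_{\ge0}\times\R^n_{>0}$, and suppose
$H_M(\aaa)\vv=0$.
\begin{itemize}
\item[(i)] If $M$ is not uniform, then $v_0=0$.
\item[(ii)] If $v_0=0$, then $\vv(E_k)=0$ for every parallel class $E_k$ of $M$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $r$. For $r=2$, both statements follow from Lemma
\ref{lem:quadratic}(ii), because $H_M(\aaa)=(m-2)!\,Q_M$ and a rank two matroid
with $m=s$ is uniform.

Let $r\ge3$, let $i$ be a non-loop, and put $\bb=\aaa-a_i\ee_i$. As $\oP_{M/i}$
does not involve $x_i$, we have $\oP_{M/i}(\bb)=\oP_{M/i}(\aaa)>0$ and
$H_{M/i}(\bb)=H_{M/i}(\aaa)$. By Theorem \ref{thm:weak} we may apply Lemma
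\ref{lem:step}(ii) with $t=a_i$, and we obtain $H_{M/i}(\aaa)\vv=0$. So the
induction hypothesis applies to $M/i$ and $\vv$, for every non-loop $i$.

(i) There is a dependent $r$-set $D$ containing a non-loop $i$. Indeed, if $M$
is loopless, any dependent $r$-set will do, and otherwise we take an $r$-set
containing a loop and a non-loop. Then $D\setminus\{i\}$ is a dependent
$(r-1)$-set of $M/i$. Hence $M/i$ is not uniform, and $v_0=0$.

(ii) Take $i\in E_k$. The sum of $\vv$ over each parallel class of $M/i$ is
zero, and these classes partition $N\setminus E_k$. Hence $\vv(E_k)=\vv(N)$ for
every $k$. Summing over $k$ gives $\vv(N)=s\,\vv(N)$. Since $s\ge2$, we get
$\vv(E_k)=\vv(N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\aaa\in\R_{\ge0}\times\R^n_{>0}$ and $H=H_M(\aaa)$. By Euler's identity,
$H[\aaa,\aaa]=r(r-1)\oP_M(\aaa)>0$. Theorem \ref{thm:weak} and Lemma
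\ref{lem:linear} then show, for any $M$ of rank at least $2$, that
\begin{equation}\label{eq:strict}
H[\aaa,\vv]=0\ \text{ and }\ H\vv\ne0\quad\Longrightarrow\quad H[\vv,\vv]<0 .
\end{equation}
So $H$ has signature $(+,-,\dots,-)$ on every subspace $V$ which contains
$\aaa$ and meets the kernel of $H$ only in $0$.

Now let $M$ be simple on $[n]$, so that its parallel classes are
$\{1\},\dots,\{n\}$. By Theorem \ref{thm:kernel}(ii), the only kernel vector
with $v_0=0$ is $0$. For (ii), Theorem \ref{thm:kernel}(i) allows us to take
$V=\R^{n+1}$. For (i), take $a_0=0$ and $V=\{\vv\mid v_0=0\}$; by (a), the
restriction of $H$ to $V$ is $(n-r)!\,H_{f_M}(a_1,\dots,a_n)$.

Finally, let $f=f_M$ and $\aaa\in\R^n_{>0}$. Write a nonzero $\vv\in\R^n$ as
$c\aaa+\ww$ with $\nabla f(\aaa)\cdot\ww=0$, that is, with
$H_f(\aaa)[\aaa,\ww]=0$. Euler's identity gives
\[
H_{\log f}(\aaa)[\vv,\vv]=-rc^2+\frac{H_f(\aaa)[\ww,\ww]}{f(\aaa)}<0,
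\]
so $\log f$ is strictly concave.
\end{proof}

It remains to derive the two strict inequalities.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\aaa=(0,1,\dots,1)$. We apply the consequence of \eqref{eq:strict} noted
above to two small subspaces $V$.

(i) If $i$ and $j$ are parallel, then $b_{ij}=0<b_ib_j$. Otherwise, as there is
a third parallel class, no nontrivial combination of $\aaa,\ee_i,\ee_j$ sums to
zero on every parallel class. By Theorem \ref{thm:kernel}(ii), $H_M(\aaa)$ has
signature $(+,-,-)$ on their span. Dividing its Gram matrix by $(n-r)!$, we get
\[
0<\det\begin{pmatrix}
r(r-1)b&(r-1)b_i&(r-1)b_j\\
(r-1)b_i&0&b_{ij}\\
(r-1)b_j&b_{ij}&0
\end{pmatrix}
=(r-1)\,b_{ij}\bigl(2(r-1)b_ib_j-r\,b\,b_{ij}\bigr).
\]

(ii) Replace $M$ by its truncation to rank $k+1$, which is not uniform. By
Theorem \ref{thm:kernel}(i), a kernel vector in the span of $\aaa$ and $\ee_0$
is a multiple of $\aaa$, and hence is zero. So $H_M(\aaa)$ has signature
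$(+,-)$ on this span. Its Gram matrix is
\[
\frac{n!}{(k-1)!}
\begin{pmatrix}\widetilde I_{k+1}&\widetilde I_k\\
\widetilde I_k&\widetilde I_{k-1}\end{pmatrix},
\]
and the determinant is negative.
\end{proof}

\end{document}
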